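\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}
\newcommand{\gz}{\gamma^{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The regularity of binomial edge ideals and zero forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} 05E40, 13D02, 05C69}
\thanks{\textit{Key words and phrases.} Binomial edge ideal, regularity, Z-sequence, zero forcing number.}

\begin{abstract}
We give one short argument for two upper bounds on the Castelnuovo-Mumford regularity of the binomial edge ideal of a graph $G$ on $n$ vertices: it is at most $n-1$ unless $G$ is a path, and it is at most one more than the number of maximal cliques of $G$. Both bounds are read off from the inequality $\reg(S/J_G)\leq n-Z(G)$, where $Z(G)$ is the zero forcing number. We prove this inequality by taking colons of a monomial ideal, one variable at a time. We also give a short proof of the formula for the regularity of a join.
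\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

\noindent Binomial edge ideals go back to the independent papers \cite{HHHKR} and \cite{O}. Fix a field $K$, and put $S=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$ and $f_{ij}=x_iy_j-x_jy_i$. For a graph $G$ on $[n]$, the \textbf{binomial edge ideal} of $G$ is $J_G=(f_{ij}:\{i,j\}\in E(G))$.

In \cite{MM}, Matsuda and Murai proved that $\reg(J_G)\leq n$, and conjectured that only the path $P_n$ attains this value. In \cite{SK1}, Saeedi Madani and Kiani proposed the bound $\reg(J_G)\leq c(G)+1$, where $c(G)$ counts the maximal cliques of $G$. The main theorems of \cite{KS} establish these two conjectures for several classes of graphs, one class at a time.

Both conjectures have since been settled. In \cite{KS2}, Kiani and Saeedi Madani proved the first by a minimal counterexample argument, which uses the bound of \cite{MM} and the colon ideals by edge binomials computed in \cite{MSh}. In \cite{RSK}, Rouzbahani Malayeri, Saeedi Madani and Kiani proved the second, using Ohtani's decomposition of $J_G$ \cite{O} and Kumar's induction on the number of non-simplicial vertices \cite{Ku}. The simplest treatment we know of is that of Jayanthan and Kumar \cite{JK}, who refined the latter method and reproved both conjectures. That method compares $G$ with three other graphs, obtained by deleting a vertex, completing its neighborhood, or doing both. It starts from the known regularity for disjoint unions of complete graphs, and each proposed bound has to be checked against these operations.

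Here we obtain both conjectures from a single inequality, in which the regularity is bounded by the length of a sequence of vertices, each having a neighbor not reached by the earlier ones. We have not found this inequality in the literature. Its proof needs no decomposition of $J_G$, no colon by a binomial, no earlier result on the regularity of binomial edge ideals, and no division of graphs into classes.

Three ingredients are borrowed. The first is the generic initial ideal of $J_G$, found by Conca, De Negri and Gorla \cite{CDG}, who used it to recover the bound $\reg(J_G)\leq n$; see \cite{CM} for a recent application to projective dimension. We prove what we need about it, with partial fractions in place of their computation of $S$-polynomials. The second is the method of adding a variable to a monomial ideal or taking the colon by it, which is standard for edge ideals; see \cite{DHS} and \cite{MV}. The third is the notion of a Z-sequence, due to Bre\v{s}ar et al.\ \cite{B}. Our contribution is the observation that this method, applied to this ideal, produces a Z-sequence.

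Section~\ref{Preliminaries} fixes notation and lists the general facts on regularity that we use. In Section~\ref{Regularity}, we state the main theorems, pass to the monomial ideal, and prove the inequality. We then reprove the formula of \cite{KS} for the join of two graphs, and finish by deducing the main theorems.

All graphs below are finite and simple, and the field $K$ is arbitrary.

\section{Preliminaries}\label{Preliminaries}

\noindent Let $G$ be a graph on $[n]$ and $T\subseteq [n]$. We write $G_T$ for the subgraph induced on $T$. The \textbf{closed neighborhood} $N[T]$ consists of the vertices of $T$ and all their neighbors. The \textbf{join} $G_1*G_2$ of two graphs on disjoint nonempty vertex sets is obtained from their union by making every vertex of $G_1$ adjacent to every vertex of $G_2$.

The ideal $J_G$ is homogeneous for the \textbf{multigrading} $\deg x_i=\deg y_i=e_i\in\mathbb{Z}^n$. The identities $x_kf_{ij}=x_jf_{ik}+x_if_{kj}$ and $y_kf_{ij}=y_jf_{ik}+y_if_{kj}$ give
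\begin{equation}\label{three}
(x_k,y_k)f_{ij}\subseteq (f_{ik},f_{kj}).
\end{equation}

The \textbf{regularity} $\reg(M)$ of a finitely generated graded $S$-module $M$ is the largest $j-i$ with $\beta_{i,j}(M)\neq 0$, and $\reg(0)=-\infty$. Thus $\reg(J_G)=\reg(S/J_G)+1$ whenever $G$ has an edge. Regularity is unaffected by extending the field, and by adjoining new variables which act either freely or as zero. We also use the following standard facts.

\begin{itemize}
\item[(R1)] If $0\to M'\to M\to M''\to 0$ is a graded exact sequence, then, by \cite[Corollary~18.7]{P},
\begin{align*}
\reg(M)&\leq\max\{\reg(M'),\reg(M'')\},\\
\reg(M')&\leq\max\{\reg(M),\reg(M'')+1\},\\
\reg(M'')&\leq\max\{\reg(M),\reg(M')-1\}.
\end{align*}
\item[(R2)] For a graded ideal $J$ and any monomial order, $\reg(S/J)\leq\reg(S/\ini(J))$; see \cite[Theorem~3.3.4]{HH}.
\item[(R3)] For a squarefree monomial ideal $I$ and a variable $z$, $\reg(S/(I,z))\leq\reg(S/I)$. This is immediate from Hochster's formula; see also the proof of \cite[Lemma~2.10]{DHS}.
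\end{itemize}

\section{Upper bounds for the regularity of binomial edge ideals}\label{Regularity}

\noindent Our goal in this section is to prove the following two theorems.

\begin{thm}\label{main}
If a graph $G$ on $n$ vertices is not the path $P_n$, then $\reg(J_G)\leq n-1$.
\end{thm}

\begin{thm}\label{main2}
Every graph $G$ satisfies $\reg(J_G)\leq c(G)+1$.
\end{thm}

They contain \cite[Theorems~3.4 and~3.5]{KS}, where the same conclusions are reached under additional hypotheses on $G$. In this generality they are due to \cite{KS2} and \cite{RSK}, respectively. We derive both by means of the next notion, which is taken from \cite{B}.

\begin{defn}\label{Zsequence}
A sequence $v_1,\ldots,v_k$ of vertices of $G$ is a \textbf{Z-sequence} if each $v_i$ has a neighbor $w_i\notin N[\{v_1,\ldots,v_{i-1}\}]$. We denote by $\gz(G)$ the largest length of a Z-sequence of $G$.
\end{defn}

The terms of a Z-sequence are necessarily distinct, and $\gz(G)=0$ if $G$ has no edges.

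\begin{thm}\label{Zbound}
Every graph $G$ satisfies $\reg(S/J_G)\leq\gz(G)$.
\end{thm}

By \cite[Theorem~2.2]{B}, $n-\gz(G)$ is the zero forcing number $Z(G)$. (That result is stated for graphs without isolated vertices, but such a vertex adds one to both numbers.) This explains the form of the bound in the abstract; the proofs use only Definition~\ref{Zsequence}.

The first two subsections below prove Theorem~\ref{Zbound}, and the last one deduces Theorems~\ref{main} and~\ref{main2}. The third is not needed for these results.

\subsection{Reduction to a monomial ideal}\label{Reduction}

To a path $P:i,k_1,\ldots,k_s,j$ in $G$, with distinct vertices and $s\geq 0$, we attach the squarefree monomial
$$m_P=x_i\,y_{k_1}\cdots y_{k_s}\,x_j.$$
Let $M_G$ be the ideal generated by all the $m_P$. This is the generic initial ideal of \cite[Theorem~2.1]{CDG}, and the first paragraph of the next proof follows that paper.

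\begin{prop}\label{monomial}
Every graph $G$ satisfies $\reg(S/J_G)\leq\reg(S/M_G)$.
\end{prop}

\begin{proof}
After extending $K$, choose distinct $t_1,\ldots,t_n\in K$. The change of coordinates $y_i\mapsto y_i+t_ix_i$ takes $f_{ij}$ to
$$g_{ij}=(t_j-t_i)x_ix_j+x_iy_j-x_jy_i,$$
and $J_G$ to an ideal $J$. By (R2), it suffices to show that $\ini(J)=M_G$ for a monomial order with $x_i>y_i$ for all $i$. The change of coordinates preserves $(x_k,y_k)$, so \eqref{three} holds for the $g_{ij}$ as well. By induction on $s$, we get $y_{k_1}\cdots y_{k_s}g_{ij}\in J$ for each path $P$ as above. The initial monomial of this element is $m_P$. Hence $M_G\subseteq\ini(J)$.

Equality follows once we know that the monomials outside $M_G$ of each multidegree $a$ are linearly independent modulo $J$. Let $T=\{i:a_i>0\}$, take an indeterminate $z_C$ for each connected component $C$ of $G_T$, and substitute
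$$(x_i,y_i)\mapsto\Big(\frac{1}{z_C-t_i},\,1\Big)\quad\text{for } i\in C,\qquad (x_i,y_i)\mapsto(0,0)\quad\text{for } i\notin T.$$
This sends $g_{ij}$ to zero if $i$ and $j$ lie in the same $C$, or if one of them lies outside $T$. So it kills $J$. A monomial $u\notin M_G$ of multidegree $a$ involves at most one $x_i$ from each $C$, for otherwise a shortest path $P$ in $C$ between two such vertices would give $m_P\mid u$. Also, $u$ is determined by its $x$-part. So these monomials go to distinct products $\prod_Ch_C$, where each $h_C$ is $1$ or $(z_C-t_i)^{-b}$ with $i\in C$ and $b\geq 1$. Such products are linearly independent, by the uniqueness of partial fractions in each variable.
\end{proof}

\subsection{Colon ideals and Z-sequences}\label{Colon}

We extract a Z-sequence from $M_G$ with the help of the following standard lemma; compare \cite[Lemma~2.10]{DHS}.

\begin{lem}\label{variables}
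Let $I$ be a squarefree monomial ideal with $\reg(S/I)\geq d$, and let $X$ be a set of variables. Then $\reg(S/(I,X))\geq d$, or $\reg(S/(I:z))\geq d-1$ for some $z\in X$.
\end{lem}

\begin{proof}
Add the variables of $X$ to $I$ one at a time. If the first alternative fails, then at some step we pass from an ideal $L$ with $\reg(S/L)\geq d$ to $(L,z)$ with $\reg(S/(L,z))<d$. By (R1), the exact sequence
$$0\longrightarrow (S/(L:z))(-1)\stackrel{z}{\longrightarrow}S/L\longrightarrow S/(L,z)\longrightarrow 0$$
gives $\reg(S/(L:z))\geq d-1$. Since $L:z$ is obtained from $I:z$ by adding variables, (R3) gives $\reg(S/(I:z))\geq d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Zbound}]
Put $r=\reg(S/M_G)$. By Proposition~\ref{monomial}, it is enough to show that $r\leq\gz(G)$. We use induction on the number of vertices, and we may assume that $r>0$.

Call a Z-sequence $v_1,\ldots,v_k$, with $k\geq 1$, \emph{good} if its vertices induce a connected subgraph and
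$$\reg\big(S/(M_G:x_{v_1}y_{v_2}\cdots y_{v_k})\big)\geq r-k.$$
Let $X$ consist of the $x_v$ with $v$ not isolated. Then $S/(M_G,X)=S/(X)$ has regularity $0<r$, so Lemma~\ref{variables} provides a good sequence of length one. Choose a longest good sequence $v_1,\ldots,v_k$, and set
$$u=x_{v_1}y_{v_2}\cdots y_{v_k},\qquad I=M_G:u,\qquad D=N[\{v_1,\ldots,v_k\}],\qquad H=G_{[n]\setminus D}.$$

Let $B$ be the set of vertices of $D$ having a neighbor outside $D$, and let $Y=\{y_v:v\in B\}$. No $v_i$ lies in $B$. For $v\in B$, the sequence $v_1,\ldots,v_k,v$ is a Z-sequence inducing a connected subgraph. It is not good, so $\reg(S/(I:y_v))<r-k-1$. Hence Lemma~\ref{variables} gives $\reg(S/(I,Y))\geq r-k$. We claim that
\begin{equation}\label{split}
(I,Y)=M_H+(x_v:v\in D\setminus\{v_1\})+(Y).
\end{equation}

Clearly $M_H\subseteq I$. Each $v\in D\setminus\{v_1\}$ is joined to $v_1$ by a path whose interior vertices are among $v_2,\ldots,v_k$, so $x_v\in I$. This proves one inclusion. For the other, consider a generator $m_P/\gcd(m_P,u)$ of $I$. If $P$ avoids $D$, the generator is $m_P\in M_H$. If $P$ has an end $v\in D\setminus\{v_1\}$, the generator is divisible by $x_v$. Otherwise, $P$ meets $D$ and has an end outside $D$, so it contains a vertex $v\in B$. As $v\in D\setminus\{v_1\}$, it is an interior vertex of $P$, and as $y_v\nmid u$, the generator is divisible by $y_v$. This proves \eqref{split}.

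The variables added to $M_H$ in \eqref{split} do not occur in its generators. By the induction hypothesis, we get
$$r-k\leq\reg(S/(I,Y))=\reg(S/M_H)\leq\gz(H).$$
Since $H$ is an induced subgraph disjoint from $D$, appending a Z-sequence of $H$ to $v_1,\ldots,v_k$ gives a Z-sequence of $G$. Therefore $r\leq k+\gz(H)\leq\gz(G)$.
\end{proof}

\subsection{Join of graphs}\label{Join}

In \cite{KS}, the case of Theorem~\ref{main} in which $G$ is a join rests on an exact formula, proved there by listing minimal primes. We do not need the formula, but it too has a short proof.

\begin{thm}\label{join}
\cite[Theorem~3.19]{KS} If at least one of the graphs $G_1$ and $G_2$ is not complete, then
$$\reg(J_{G_1*G_2})=\max\{\reg(J_{G_1}),\reg(J_{G_2}),3\}.$$
\end{thm}

\begin{proof}
For a graph $H$, let $\widetilde{H}$ be the complete graph on its vertices, and put $Q_H=J_{\widetilde{H}}/J_H$, a module over the polynomial ring in the variables of $H$. Since $\gz(\widetilde{H})\leq 1$, Theorem~\ref{Zbound} gives $\reg(J_{\widetilde{H}})\leq 2$. So (R1), applied to $0\to J_H\to J_{\widetilde{H}}\to Q_H\to 0$, yields
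\begin{equation}\label{Q}
\max\{\reg(J_H),3\}=\max\{\reg(Q_H)+1,3\}.
\end{equation}

Let $G=G_1*G_2$. The module $Q_G$ is generated by the classes of the $f_{ij}$ with $i$ and $j$ nonadjacent. Such a pair lies in one of the two graphs, and by \eqref{three} the variables of the other graph annihilate its class. Thus $Q_G$ is concentrated in nonzero multidegrees supported on $V(G_1)$ or on $V(G_2)$. In the multidegrees supported on $V(G_l)$, it coincides with $Q_{G_l}$. Hence $Q_G\cong Q_{G_1}\oplus Q_{G_2}$, where the variables of each graph act as zero on the other summand. Now \eqref{Q} gives
$$\max\{\reg(J_G),3\}=\max\{\reg(J_{G_1}),\reg(J_{G_2}),3\}.$$
By \cite[Corollary~2.3]{MM}, an induced path with $\ell\geq 1$ edges forces $\reg(J_G)\geq\ell+1$. As $G$ is connected and not complete, it has one with $\ell=2$, and the formula follows.
\end{proof}

\subsection{Proof of the main theorems}\label{Proof}

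It remains to bound the length of a Z-sequence. The two bounds required are familiar in the theory of zero forcing, and we include their proofs. We may assume that $G$ has an edge, since otherwise $J_G=0$. The vertices $w_i$ are those of Definition~\ref{Zsequence}.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\reg(J_G)\geq n$. By Theorem~\ref{Zbound}, $G$ has a Z-sequence $v_1,\ldots,v_{n-1}$. Let $v_n$ be the remaining vertex, and put $D_0=\{v_1\}$ and $D_i=N[\{v_1,\ldots,v_i\}]$ for $1\leq i\leq n-1$. The chain $D_0\subsetneq D_1\subsetneq\cdots\subsetneq D_{n-1}$ lies in $[n]$, so its $i$-th step adds the single vertex $w_i$. Since $v_i\in D_i$ and $v_i\neq w_i$, we have $v_i\in D_{i-1}$. Comparing cardinalities, we get $D_i=\{v_1,\ldots,v_{i+1}\}$, and so $w_i=v_{i+1}$. Thus each $v_i$ with $i<n$ is adjacent to $v_{i+1}$ and to no later vertex. That is, $G=P_n$.
\end{proof}

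\begin{proof}[Proof of Theorem~\ref{main2}]
Let $v_1,\ldots,v_k$ be a Z-sequence. For $i<j$, the vertex $w_j$ is neither equal nor adjacent to $v_i$. So no clique contains two of the edges $\{v_i,w_i\}$, and hence $k\leq c(G)$. Now apply Theorem~\ref{Zbound}.
\end{proof}

\begin{rem}\label{others}
Theorem~\ref{Zbound} also contains two later refinements of these bounds. The last proof gives the inequality $\reg(S/J_G)\leq\eta(G)$ of \cite{RSK}, where $\eta(G)$ is the largest number of edges no two of which lie in a clique. Next, let $W$ be a clique and $v_1,\ldots,v_k$ a Z-sequence, and let $i$ be the first index with $v_i\in W$, or $i=k$ if there is none. Then $v_1,\ldots,v_{i-1},w_{i+1},\ldots,w_k$ are distinct vertices outside $W$. This gives the inequality $\reg(S/J_G)\leq n-|W|+1$ of Ene, Rinaldo and Terai \cite{ERT}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{B} B. Bre\v{s}ar, Cs. Bujt\'as, T. Gologranc, S. Klav\v{z}ar, G. Ko\v{s}mrlj, B. Patk\'os, Zs. Tuza and M. Vizer, {\em Grundy dominating sequences and zero forcing sets}, Discrete Optim. 26 (2017), 66--77.

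\bibitem{CM} {\em A combinatorial characterization of Cohen-Macaulay binomial edge ideals}, preprint (2026), arXiv:2612.39710.

\bibitem{CDG} A. Conca, E. De Negri and E. Gorla, {\em Cartwright-Sturmfels ideals associated to graphs and linear spaces}, J. Comb. Algebra 2 (2018), 231--257; arXiv:1705.00575.

\bibitem{DHS} H. Dao, C. Huneke and J. Schweig, {\em Bounds on the regularity and projective dimension of ideals associated to graphs}, J. Algebraic Combin. 38 (2013), 37--55.

\bibitem{ERT} V. Ene, G. Rinaldo and N. Terai, {\em Licci binomial edge ideals}, J. Combin. Theory Ser. A 175 (2020), 105278.

\bibitem{HH} J. Herzog and T. Hibi, {\em Monomial ideals}, Graduate Texts in Mathematics 260, Springer, (2011).

\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle and J. Rauh, {\em Binomial edge ideals and conditional independence statements}, Adv. Appl. Math. 45 (2010), 317--333.

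\bibitem{JK} A. V. Jayanthan and A. Kumar, {\em (Generalized) binomial edge ideals and their regularity}, preprint (2025), arXiv:2508.12607.

\bibitem{KS} D. Kiani and S. Saeedi Madani, {\em The regularity of binomial edge ideals of graphs}, preprint (2013), arXiv:1310.6126.

\bibitem{KS2} D. Kiani and S. Saeedi Madani, {\em The Castelnuovo-Mumford regularity of binomial edge ideals}, J. Combin. Theory Ser. A 139 (2016), 80--86.

\bibitem{Ku} A. Kumar, {\em Regularity bound of generalized binomial edge ideal of graphs}, J. Algebra 546 (2020), 357--369.

\bibitem{MM} K. Matsuda and S. Murai, {\em Regularity bounds for binomial edge ideals}, J. Commut. Algebra 5 (2013), 141--149.

\bibitem{MSh} F. Mohammadi and L. Sharifan, {\em Hilbert function of binomial edge ideals}, Comm. Algebra 42 (2014), 688--703.

\bibitem{MV} S. Morey and R. H. Villarreal, {\em Edge ideals: algebraic and combinatorial properties}, in: Progress in Commutative Algebra 1, de Gruyter, (2012), 85--126.

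\bibitem{O} M. Ohtani, {\em Graphs and ideals generated by some 2-minors}, Comm. Algebra 39 (2011), 905--917.

\bibitem{P} I. Peeva, {\em Graded syzygies}, Springer, (2011).

\bibitem{RSK} M. Rouzbahani Malayeri, S. Saeedi Madani and D. Kiani, {\em A proof for a conjecture on the regularity of binomial edge ideals}, J. Combin. Theory Ser. A 180 (2021), 105432.

\bibitem{SK1} S. Saeedi Madani and D. Kiani, {\em On the binomial edge ideal of a pair of graphs}, Electron. J. Combin. 20(1) (2013), P48.

\end{thebibliography}

\end{document}
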